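\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Minimal zero entropy subshifts along sparse sets, by halving]{A halving construction of minimal zero entropy subshifts unrestricted along a sparse set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pavlov proved that for every set $S \subset \mathbb{N}$ of zero Banach density and every finite alphabet $A$, a single minimal zero entropy subshift realizes all assignments of letters of $A$ to the positions in $S$. We give a short self-contained proof. The subshift comes from one rule for completing a partially specified word: cut it in half, complete each half, and use the wholly blank pieces to store completions of shorter words. No scales or frequencies need to be chosen, and the entropy is bounded by a single binomial coefficient.
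\end{abstract}

\maketitle

\section{Introduction}\label{intro}

According to the \textbf{Sarnak conjecture}, no sequence observed in a topological dynamical system of zero entropy correlates with the M\"{o}bius function $\mu$. (Definitions are collected in Section~\ref{defs}.) Eisner proposed that for minimal systems this should remain true at polynomial times.

\begin{conj}[Polynomial Sarnak Conjecture, \cite{Eisner}]\label{poly}
Let $(X,T)$ be minimal with zero entropy. For every polynomial $p: \mathbb{N} \to \mathbb{N}_0$, every $f \in C(X)$ and every $x \in X$,
\[
\lim_{N \to \infty} \frac{1}{N} \sum_{n=1}^N \mu(n) f(T^{p(n)} x) = 0.
\]
\end{conj}

Counterexamples with $p(n) = n^2$ were found by Kanigowski, Lema\'{n}czyk and Radziwi\l\l\ \cite{KLR} and by Lian and Shi \cite{LianShi}. Building on his earlier paper \cite{Pavlov08}, Pavlov then showed that sparseness of the times is by itself enough to defeat any statement of this kind.

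\begin{theorem}[Pavlov, \cite{Pavlov}]\label{mainthm}
Let $A$ be a finite alphabet, and let $S = \{s_1, s_2, \ldots\} \subset \mathbb{N}$ satisfy $d^*(S) = 0$. Then there is a minimal subshift $X \subset A^{\mathbb{Z}}$ of zero entropy which contains, for each $u \in A^{\mathbb{N}}$, a point $x_u$ with $x_u(s_n) = u(n)$ for all $n \in \mathbb{N}$.
\end{theorem}

For instance, take $s_n = n^2$, $A = \{-1,0,1\}$, $u = \mu$ and $f(x) = x(0)$. The averages in Conjecture~\ref{poly} at the point $x_u$ are then $\frac{1}{N}\sum_{n \leq N} \mu(n)^2$, and they tend to $6/\pi^2$. Koutsogiannis, Le, Moreira, Pavlov and Richter \cite{KLMPR} later showed that sets of zero Banach density are exactly the interpolation sets for strictly ergodic systems of zero entropy. Unique ergodicity is not part of Theorem~\ref{mainthm}, and we do not consider it.

This note gives a simpler proof of Theorem~\ref{mainthm}. The proof in \cite{Pavlov} follows the block method of Hahn and Katznelson \cite{HK}. Each block length is chosen in terms of $S$ and the number of blocks at the previous level. Each block must use all blocks of the previous level, and must give a third of its length to a distinguished one. The entropy is controlled by an inductive inequality, and a second infinite construction produces $x_u$ while respecting these requirements.

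In our proof the lengths are the powers of $2$, and the only construction is the recursion (\ref{rule}) below, which completes finite words with blanks. Each block is a function of a sparse word, so blocks are few and the entropy is zero. A sparse word has long blank pieces, which are always completed in the same way, and this gives minimality. The points $x_u$ come from compactness.

Several ingredients are borrowed. We keep the framework of nested block concatenations from \cite{HK} and \cite{Pavlov}. Obtaining minimality by copying initial words into the gaps of a small set is an established idea; see Glasner and Weiss \cite{GW}, Huang and Ye \cite{HY}, and Dong, Shao and Ye \cite{DSY}. Huang, Lian, Shao and Ye \cite{HLSY} bound the entropy of a Toeplitz sequence by exhibiting its blocks as images of the blocks of a given sequence, and our count is of the same type. Our contribution is the rule (\ref{rule}). It cuts the gaps into maximal dyadic intervals, as in a Whitney decomposition, and fills each one entirely with an initial word.

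\section{Definitions}\label{defs}

A \textbf{topological dynamical system} $(X,T)$ is a homeomorphism $T$ of a compact metric space $X$, and it is \textbf{minimal} when all of its orbits are dense. For a nonempty finite set $A$, a \textbf{subshift} is a nonempty closed set $X \subset A^{\mathbb{Z}}$ invariant under the shift $(\sigma x)(i) = x(i+1)$, regarded as a system under $\sigma$.

Positions in finite words and one-sided sequences are numbered from $1$, and juxtaposition denotes concatenation. A word or sequence \textbf{contains} a word $v$, or has $v$ as a \textbf{subword}, if $v$ occurs in it at consecutive positions. We write $L(X)$ for the set of subwords of points of $X$, and $L_n(X)$ for those of length $n$. A subshift $X$ is minimal exactly when each of its points contains each word of $L(X)$. Its \textbf{entropy} is
\[
h(X) = \lim_{n \to \infty} \frac{\ln |L_n(X)|}{n},
\]
where the limit exists by subadditivity.

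The \textbf{Banach density} $d^*(S)$ of $S \subset \mathbb{N}$ is the limit, as $n \to \infty$, of $\max_I |S \cap I|/n$, where $I$ ranges over intervals of $n$ consecutive integers.

\section{Proof of Theorem~\ref{mainthm}}\label{proofsec}

\begin{proof}
Fix $a \in A$ and a symbol $* \notin A$. Only elements of $A$ will be called letters, and a word consisting entirely of $*$'s is \textbf{blank}. For $k \geq 0$, let $P_k$ be the set of words of length $2^k$ over $A \cup \{*\}$ in which the positions of the letters form a subset of some translate of $S$. We call these words \textbf{patterns}. Both halves of a pattern in $P_{k+1}$ belong to $P_k$. If $m_k \geq 1$ denotes the largest number of letters in a member of $P_k$, then $d^*(S) = 0$ gives $m_k/2^k \to 0$.

List all patterns in order of nondecreasing length, and pad the $k$th one ($k = 0, 1, \ldots$) on the right with $*$'s to length $2^k$. This gives $q_k \in P_k$ such that every pattern is a prefix of some $q_k$.

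Define $F: P_k \to A^{2^k}$ by recursion on $k$. Set $F(*) = a$ and $F(c) = c$ for $c \in A$. For a pattern in $P_{k+1}$ with halves $p$ and $p'$, set
\begin{equation}\label{rule}
F(pp') =
\begin{cases}
F(p)\,F(p') & \text{if $pp'$ is not blank,}\\
F(p)\,F(q_k) & \text{if $pp'$ is blank.}
\end{cases}
\end{equation}
Let $w_k$ be the image under $F$ of the blank word of length $2^k$. Then $w_{k+1} = w_k F(q_k)$, so the $w_k$ are prefixes of a single sequence
\[
w = a\,F(q_0)\,F(q_1)\,F(q_2) \cdots \in A^{\mathbb{N}}.
\]
Let $X$ be the set of $x \in A^{\mathbb{Z}}$ all of whose subwords are subwords of $w$. This set is closed and shift-invariant. We use three facts.
\begin{enumerate}
\item[(i)] $F(p)$ agrees with $p$ wherever $p$ has a letter.
\item[(ii)] For each $k$, the sequence $w$ is a concatenation of words in $F(P_k)$.
\item[(iii)] If $k \geq j$ and $p \in P_k$ has fewer than $2^{k-j}$ letters, then $F(p)$ contains $w_j$.
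\end{enumerate}
Fact (i) is immediate by induction. In both cases of (\ref{rule}), a word of $F(P_{k+1})$ is a concatenation of two words of $F(P_k)$. So every $w_\ell$ with $\ell \geq k$ is a concatenation of words in $F(P_k)$, which gives (ii). For (iii), induct on $k$. If $p$ is blank, then $F(p) = w_k$ begins with $w_j$. Otherwise $k > j$, and one half of $p$ has fewer than $2^{k-1-j}$ letters. The image of that half contains $w_j$ by induction, and is a half of $F(p)$.

\medskip
\textbf{$X$ is unrestricted along $S$.} Let $u \in A^{\mathbb{N}}$. For each $r$, consider the pattern in $P_r$ with $u(n)$ at each position $s_n \leq 2^r$ and $*$ elsewhere. It is a prefix of $q_k$ for some $k = k(r) \geq r$. Since $w$ begins with $w_k F(q_k)$, fact (i) gives
\[
w(2^{k(r)} + s_n) = u(n) \quad \text{whenever } s_n \leq 2^r.
\]
By compactness, the sequences $i \mapsto w(2^{k(r)} + i)$, defined for $i > -2^{k(r)}$, converge pointwise on $\mathbb{Z}$ along a subsequence of $r$. The limit $x_u$ lies in $X$ and satisfies $x_u(s_n) = u(n)$ for all $n$. In particular, $X$ is nonempty.

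\medskip
\textbf{$X$ is minimal.} Any $v \in L(X)$ is a subword of some $w_j$. Choose $k \geq j$ with $m_k < 2^{k-j}$. By (iii), every word in $F(P_k)$ contains $w_j$. By (ii), so does every subword of $w$ of length $2^{k+1}$. Hence every point of $X$ contains $v$.

\medskip
\textbf{$X$ has zero entropy.} Write $N = 2^k$ and $m = m_k$. A pattern in $P_k$ is specified by $m$ positions which include those of all its letters, together with the symbols at these positions. Thus
\[
|P_k| \leq \binom{N}{m} (|A|+1)^{m} \leq \left( \frac{e(|A|+1)N}{m} \right)^{m}.
\]
By (ii), a word in $L_N(X)$ is determined by two words of $F(P_k)$ and a starting position in the first of them, so
\begin{equation}\label{count}
|L_N(X)| \leq N |P_k|^2.
\end{equation}
Since $m/N \to 0$ as $k \to \infty$, we conclude that
\[
\frac{\ln |L_N(X)|}{N} \leq \frac{\ln N}{N} + 2\,\frac{m}{N} \ln \frac{e(|A|+1)}{m/N} \longrightarrow 0. \qedhere
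\]
\end{proof}

\begin{remark}
Suppose that $|A| \geq 2$. Any subshift which is unrestricted along $S$ has at least $|A|^{m_k}$ words of length $2^k$. This is why the hypothesis $d^*(S) = 0$ is necessary, as observed in \cite{Pavlov}.

For the squares, (\ref{count}) shows that our construction attains this lower bound up to a constant factor in the exponent. An interval of $N$ integers contains at most $\sqrt{N}$ squares, and at most one if it lies beyond $N^2$. So the translates of $S$ meet $\{1, \ldots, N\}$ in $O(N^2)$ different sets, and $|P_k| = O\big(N^2 (|A|+1)^{\sqrt{N}}\big)$ for $N = 2^k$. Since $|L_n(X)|$ is nondecreasing in $n$, it follows that $\ln |L_n(X)|$ has order exactly $\sqrt{n}$.
\end{remark}

\end{document}
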